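\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\sod}[1]{\langle #1 \rangle}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ZZ}{\mathbb{Z}}
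\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Categorical invariant for regular surfaces]
{A categorical invariant for regular surfaces over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the semiorthogonal decompositions produced by the minimal model program on a regular
projective surface over any field are all related by mutations. Hence the Griffiths--Kuznetsov
component is a birational invariant with no assumption of perfectness, smoothness, geometric
reducedness or geometric rationality. For a geometrically integral surface, it vanishes exactly when
the surface is rational.
\end{abstract}

\maketitle

\section{Introduction}

Each step of the minimal model program for a surface gives a semiorthogonal decomposition of its derived
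category. Blowing up a point with residue field $L$ only adds a copy of $\Db(L)$, so one can hope
to obtain a birational invariant by discarding the components of this form. What remains is called
the Griffiths--Kuznetsov component. Since semiorthogonal decompositions do not have the
Jordan--H\"older property, the whole difficulty is to prove that it does not depend on any choice.

Auel and Bernardara \cite{AB} studied this component for del Pezzo surfaces. Bernardara and Durighetto
\cite{BD} then treated conic bundles, and concluded that it is a birational invariant of
geometrically rational surfaces over a perfect field. The strongest result in this direction is due to Elagin, Schneider and
Shinder \cite{ESS}. To every smooth projective surface over a perfect field, possibly with a group action, they attach
a decomposition which is canonical up to mutations, as predicted by a conjecture of Kontsevich, and they show that
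it detects rationality. Their proof goes through Iskovskikh's list of links \cite{Is}, using the
three-block collections of \cite{KN} over the algebraic closure and Galois descent.

Imperfect fields cannot be avoided in positive characteristic, since they are the ground fields
of generic fibers. As pointed out in \cite{BD}, the arguments above do not apply to them. The blow-up of
a smooth surface at an inseparable point is regular but not smooth, so the natural objects are regular
surfaces. The Sarkisov program for these was established by Bernasconi, Fanelli, Schneider and Zimmermann
\cite{BFSZ}. However, a regular surface can become non-normal or non-reduced over the algebraic closure, where there is then no
exceptional collection to descend. There are even regular del Pezzo surfaces with $H^1(\ko)\neq0$ \cite{Ma}.

Our aim is to remove all the hypotheses on the field and on the geometry of the surface. In Definition
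\ref{def:standard} we attach a \emph{standard decomposition} of $\Db(S)$ to each run of the minimal model program on $S$.
The main result is the following.

\begin{theorem}\label{thm:main}
Let $S$ be a regular projective surface over an arbitrary field $k$. Any two standard decompositions
of $\Db(S)$ are related by a sequence of mutations.
\end{theorem}

These decompositions are compatible with separable field extensions, and the theorem implies its own equivariant
version for finite groups (Propositions \ref{prop:basechange} and \ref{prop:groups}). Let $\GK_S$ be the formal sum of those
components of a standard decomposition which are not equivalent to $\Db(L)$ for a finite field extension $L/k$.

\begin{theorem}\label{thm:GK}
Let $S$ be a regular projective surface over an arbitrary field $k$. The Griffiths--Kuznetsov component $\GK_S$
depends only on the birational class of $S$. If $S$ is geometrically integral, then $\GK_S=0$ if and only if $S$
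is rational.
\end{theorem}

Geometric integrality cannot be dropped from the last assertion (Example \ref{ex:nonreduced}). We do not address
\cite[Conjecture 5.29]{ESS}, which predicts that the invariant is complete for geometrically rational surfaces.

As in \cite{BD,ESS}, we compare the two sides of each elementary link by mutations and twists by the canonical bundle. The difference
is that we work over $k$ itself. We show that on the relevant del Pezzo surfaces an exceptional object is determined by
its numerical class, which turns each comparison into a short calculation. No list of links is assumed. We derive
the numerical possibilities, in part from the derived category, and some of them have no counterpart in \cite{Is}.
For instance, a del Pezzo surface can be a conic bundle over two non-isomorphic curves of positive genus, and Theorem
\ref{thm:main} then says that these curves are derived equivalent (Example \ref{ex:irregular}).

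\subsection*{Notations}
A \emph{surface} is an integral regular projective $k$-scheme $S$ of dimension two. We assume
$H^0(S,\ko_S)=k$, which amounts to replacing $k$ by a finite extension. Degrees, intersection numbers and Euler
characteristics are computed over $k$. Divisor classes are taken up to numerical equivalence, and $\rho$ is the Picard rank.
We write $H=-K_S$ and $d=K_S^2$, and call $S$ \emph{del Pezzo} if $H$ is ample. Functors between derived categories
are derived, and equivalences are $k$-linear.

\section{Basics on regular surfaces}

The following facts hold over any field, see \cite{Ta} and \cite[\S\S2--3]{BFSZ}. An \emph{exceptional
curve} is an integral curve $E\subset S$ with $E^2<0$ and $K_S\cdot E<0$. It is isomorphic to $\PP^1_L$ for a finite
extension $L/k$, whose degree we denote by $e$. One has $E^2=K_S\cdot E=-e$, every intersection number with $E$ is a
multiple of $e$, and $E$ is the exceptional divisor of the blow-up of a surface at a point with residue field $L$. Every
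birational map of surfaces is a composition of such blow-ups and their inverses.

The cone theorem holds. In particular, for an ample real class $A$, only finitely many extremal rays are negative for $K_S+A$. A nef
divisor $N$ with $N-K_S$ ample is semiample. Every $K_S$-negative extremal ray can be contracted, and there are three cases.
Either the ray is spanned by an exceptional curve, or $\rho=1$ and $S$ is del Pezzo, or $\rho=2$ and the contraction
is a fibration $\pi:S\to B$ over a regular curve. We reserve the name \emph{conic bundle} for the last case.

If $p:S\to B$ is a fibration with $p_*\ko_S=\ko_B$ on whose fibers $H$ has positive degree, then the generic fiber is a conic, and
$H\cdot S_b=2\deg b$ for every closed point $b$. We denote by $f$ the rational class $S_b/\deg b$. Thus
$f^2=0$ and $H\cdot f=2$.

The fibers of a conic bundle are integral. Indeed, $S_b=m\Gamma$ with $\Gamma$ integral because
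$\rho=2$, and adjunction gives $H^1(\ko_\Gamma)=0$ and $H\cdot\Gamma=2h^0(\ko_\Gamma)\geq2\deg b$, so that $m=1$.
It follows that $R^1\pi_*\ko_S=0$, and $\chi(\ko_S)=\chi(\ko_B)\leq1$.

\subsection{Elementary links}
By a \emph{link} we mean a pair of distinct extremal contractions of a surface $Z$, of one of the following kinds.
\begin{itemize}
\item $Z$ is del Pezzo with $\rho=2$. The link has \emph{type I/III} if exactly one of the contractions is birational,
\emph{type II} if both are, and \emph{type IV} if neither is.
\item $Z$ has $\rho=3$ and a fibration $p:Z\to B$ with a fiber $Z_b=E+E'$, where $E$ and $E'$ are exceptional curves
isomorphic to $\PP^1_{k(b)}$ with $E\cdot E'=\deg b$. Contracting $E$ or $E'$ gives two conic bundles over $B$. The link has
\emph{type II over a curve}.
\end{itemize}
We need a form of the Sarkisov program in which no further blow-up of $S$ is allowed. The idea of varying an ample class
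is that of \cite{HM}.

\begin{prop}\label{prop:connected}
If $\rho(S)\geq3$, any two exceptional curves on $S$ are joined by a chain of exceptional curves in which two consecutive ones
either are disjoint or form a link of type II over a curve.
\end{prop}

\begin{proof}
We may assume that $K=K_S$ is not nef. For an ample real class $A$, let $t(A)$ be the largest $t$ such that $A+tK$ is nef, and put
$D(A)=A+t(A)K$. The function $t$ is concave, hence continuous. Let $\Omega$ be the complement of the line $\RR K$ in the ample cone.
It is connected because $\rho\geq3$, and $D$ does not vanish on it.

For an exceptional curve $E$, consider the closed subset $\Omega_E=\{A\in\Omega: D(A)\cdot E=0\}$. It is not empty: it contains
$\sigma^*A_0-sK$, where $\sigma$ contracts $E$, the class $A_0$ is ample and $s>0$ is small. By the cone theorem the $\Omega_E$ cover $\Omega$.
The cover is locally finite, since for $A\in\Omega_E$ close to a given $A_1$ we have
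$(\frac12A_1+(t(A_1)+1)K)\cdot E<0$. It is therefore enough to treat two curves $E\neq E'$ such that
$\Omega_E\cap\Omega_{E'}$ contains some $A$.

Both curves are orthogonal to the nonzero nef class $D(A)$, so $(E\cdot E')^2\leq ee'$ by the Hodge index theorem.
As $E\cdot E'$ is a multiple of $e$ and of $e'$, either the curves are disjoint or $E\cdot E'=e=e'$. In the second case
$N=E+E'$ is nef, $N^2=0$, and $D(A)$ is a positive multiple of $N$. Hence $mN-K$ is ample for large $m$, and $N$ defines
a fibration $p:S\to B$ with a fiber $S_b=aN$. We have $2\deg b=H\cdot S_b=2ae$ and $e\geq\deg b$, so $a=1$ and
$e=e'=\deg b$. If $\rho=3$ this is a link. If $\rho>3$ there is another reducible fiber, and it contains an exceptional
curve disjoint from $E$ and $E'$.
\end{proof}

\section{Basics on derived categories}

\subsection{Mutations and split categories}
The category $\Db(S)$ has Serre functor $-\otimes\omega_S[2]$, and all its semiorthogonal components are admissible \cite[\S3]{Or}.
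If $\sigma:S\to S'$ contracts an exceptional curve $E$, then $\Db(S)=\sod{\ko_E(-1),\sigma^*\Db(S')}$; see \cite{BS} for Orlov's formula in this generality.
We write $\sim$ between decompositions related by mutations. Mutations preserve the components up to order and equivalence. Recall that
\begin{equation}\label{eq:rotation}
\sod{\kc_1,\kc_2,\ldots,\kc_m}\sim\sod{\kc_2,\ldots,\kc_m,\kc_1\otimes\omega_S^{-1}}
\end{equation}
for any decomposition of $\Db(S)$, and that each component is determined by the others.

If $A$ and $A'$ have ranks $r,r'$ and first Chern classes $c,c'$, then
\begin{equation}\label{eq:RR}
\chi(A,A')=r\chi(A')+r'\chi(A)-rr'\chi(\ko_S)-c\cdot(c'+r'H).
\end{equation}
Indeed, both sides are biadditive, and they agree on line bundles and closed points, which generate $K_0(S)$.

An object $V$ is \emph{exceptional} if $\End(V)$ is a division algebra and $\Hom(V,V[i])=0$ for $i\neq0$. An exceptional pair $(V,U)$, for which by definition
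$\Hom^\bullet(U,V)=0$, is \emph{pure} if $\Hom^\bullet(V,U)$ is concentrated in one degree.

\begin{definition}
An admissible subcategory of $\Db(S)$ is \emph{split} if it is generated by a pure exceptional pair.
\end{definition}

A split category has a tilting object $V\oplus U[i]$ whose endomorphism algebra is hereditary. The following theorem of Ringel therefore applies to it.

\begin{theorem}[\cite{Ri}]\label{thm:ringel}
Let $\Lambda$ be a finite dimensional hereditary $k$-algebra. The left and right orthogonals of an exceptional sequence in $\Db(\Lambda)$
are generated by exceptional sequences. Any two full exceptional sequences are related by mutations and shifts.
\end{theorem}

In particular, if two decompositions are related by mutations, they remain so when corresponding split components are
replaced by arbitrary generating exceptional pairs.

\begin{lemma}\label{lem:pure}
Let $(V,U)$ be an exceptional pair of vector bundles with $\Ext^2(V,U)=0$. If its left and right mutations are shifts of sheaves, then
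the pair is pure.
\end{lemma}

\begin{proof}
Suppose that $\Hom(V,U)$ and $\Ext^1(V,U)$ are both nonzero. The left mutation is the cone of a map $V^a\oplus V^b[-1]\to U$ with $a,b>0$.
Its cohomology in degree $0$ surjects onto $V^b$, so its cohomology in degree $-1$ vanishes, that is, $V^a\to U$ is injective. In the
same way the right mutation gives a surjection $V\to U^{a'}$ with $a'>0$. Comparing ranks we get $V\simeq U$, which is absurd.
\end{proof}

\subsection{Conic bundles}
Let $\pi:S\to B$ be a conic bundle, and put $\chi=\chi(\ko_S)$. We have
$$\Db(S)=\sod{\kk,\kb},\qquad \kk=\ker\pi_*,\qquad \kb=\pi^*\Db(B).$$
The category $\kk$ plays the role of the Clifford component of \cite{Kuz,BD}. An object $A\in\kk$ satisfies $\chi(A\otimes\pi^*N)=0$ for
every line bundle $N$ on $B$. Hence $\chi(A)=0$ and $c_1(A)=-\frac r2H+yf$, where $r$ is the rank and $y\in\QQ$. For $A\in\kb$ we
write $c_1(A)=yf$. In both cases we call $y/r$ the \emph{slope} of $A$. By \eqref{eq:RR}, and by Riemann--Roch on $B$, the Euler form
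on either category is
\begin{equation}\label{eq:curve}
\chi(A,A')=\eps rr'+ry'-r'y,\qquad\text{where}\quad \eps(\kb)=\chi,\quad \eps(\kk)=\frac d4-\chi .
\end{equation}
The next result says that these categories behave like noncommutative curves, of genus zero when $\eps>0$; compare \cite{Kus}.

\begin{prop}\label{prop:curve}
Let $\kc$ be $\kk$ or $\kb$, and $\eps=\eps(\kc)$. If $\eps\leq0$, then $\kc$ contains no exceptional object. If $\eps>0$, then the following hold.
\begin{enumerate}
\item There are exceptional bundles $V_i\in\kc$ of slopes $x_0+i\eps$, for $i\in\ZZ$, such that each $(V_i,V_{i+1})$ is a pure
exceptional pair generating $\kc$. In particular $\kc$ is split.
\item The degree of every divisor on $B$ lies in $\ZZ\eps$.
\item If $\kc=\kb$, one can take $V_0=\ko_S$. If $\kc=\kk$ and $\eps\neq\chi$, one can take $x_0=\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from $\chi(A,A)=\eps r^2$. Let $\kc^0$ be the category of sheaves in $\kc$. We claim the following.
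\begin{itemize}
\item $\kc^0$ is closed under kernels, cokernels and extensions, and contains the cohomology sheaves of the objects of $\kc$.
\item The torsion subsheaf of an object of $\kc^0$ is in $\kc^0$. Nonzero torsion objects have $y>0$, and torsion-free objects are locally free.
\item $\Ext^2(A,A')=0$ for $A,A'\in\kc^0$. Hence every object of $\kc$ is the sum of its shifted cohomology sheaves.
\end{itemize}
This is clear for $\kb$. For $\kk$, the first point holds because the fibers have dimension one. If $A_t\subset A$ is the torsion subsheaf,
then $R^0\pi_*(A/A_t)\simeq R^1\pi_*A_t$ is both torsion-free and torsion, so it vanishes and $A_t\in\kc^0$. If $A$ is torsion-free, the same
argument applied to $R^0\pi_*A^{**}\simeq R^0\pi_*(A^{**}/A)$ gives $A=A^{**}$. No nonzero object has finite support, which gives $y>0$ for torsion objects.
For the last point, let $I$ be the image of a map $A'\to A\otimes\omega_S$. Then $R^1\pi_*I=0$ and
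$R^0\pi_*(I\otimes\omega_S^{-1})=0$. So $\chi(I)\geq0\geq\chi(I\otimes\omega_S^{-1})$, where we compute on the generic fiber if the support of $I$ dominates $B$, and
on $S$ otherwise. As $H$ is ample on the fibers, this forces $I=0$, and Serre duality concludes.

Since $\pi_*\omega_{S/B}=\ko_B[-1]$, there is an extension
$0\to\omega_{S/B}\to\ke\to\ko_S\to0$
with $\ke\in\kk$. It has slope $\chi$. In particular $\kc^0$ always contains a nonzero bundle.

Call a nonzero bundle in $\kc^0$ stable if its nonzero proper
subobjects in $\kc^0$ have smaller slope. As on a curve, every bundle in $\kc^0$ has a filtration with stable factors of non-increasing
slopes, and a nonzero map between stable objects either increases the slope or is an isomorphism.

Assume now $\eps>0$. If $V$ is stable, then $\Ext^1(V,V)$ is a vector space over the division algebra $\End(V)$, and $\chi(V,V)>0$. Hence $V$ is exceptional.
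By \eqref{eq:curve}, stable objects of the same slope are isomorphic. If $V,U$ are stable of slopes $x<x'$, then
$$\dim\Ext^1(U,V)=-\chi(U,V)=rr'(x'-x-\eps).$$
So the set of slopes of stable objects is discrete. It is invariant under translation by the degree of any divisor on $B$.
We can thus number the stable objects as $V_i$, $i\in\ZZ$, by increasing slope.

Consider an extension $0\to V_i\to M\to V_{i+1}\to0$. The stable factors of $M$ have slopes between those of $V_i$ and $V_{i+1}$, so they
are copies of these two bundles. Each occurs once, because their classes are independent. Hence $M$ has a subobject $V_{i+1}$, which splits the
extension since $\Hom(V_{i+1},V_i)=0$. Therefore $(V_i,V_{i+1})$ is an exceptional pair, and the slopes differ by $\eps$.
The pair is pure by Lemma \ref{lem:pure}. If an object of $\kc$ is right orthogonal to it, so are its cohomology sheaves. These have $r=y=0$ by \eqref{eq:curve}, so they
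vanish. This proves (1) and (2).

Finally, $\ko_S$ is stable in $\kb$. A line bundle $N\in\kk$ gives $\eps=\chi(N,N)=\chi$. So if $\eps\neq\chi$ there is none, and $\ke$ is stable.
\end{proof}

\begin{corollary}\label{cor:divisibility}
Let $S$ be a conic bundle with $d>0$. If $\chi=1$ and $d>4$, then $d-4$ divides $8$. If $\chi\leq0$, then $\eps(\kk)$ is equal to $d/4$ or to $d/2$.
\end{corollary}

\begin{proof}
In both cases $\eps=\eps(\kk)>0$, so $2\chi=-\deg\omega_B$ lies in $\ZZ\eps$. This gives the first claim. It also gives $d/2=2\eps+2\chi\in\ZZ\eps$,
and if $\chi\leq0$ then $\eps\geq d/4$.
\end{proof}

\subsection{Del Pezzo surfaces}
Let $S$ be a del Pezzo surface. Stability now refers to $H$, and $\mu(A)=c_1(A)\cdot H/\operatorname{rk}A$.
We will use the condition
\begin{equation}\tag{$*$}
\text{there is a divisor $C\in|-K_S|$ which contains no exceptional curve.}
\end{equation}
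The following is due to Kuleshov and Orlov \cite{KO} for smooth surfaces over an algebraically closed field. We adapt their
argument so that it uses no other property of $C$.

\begin{prop}\label{prop:exceptional}
Assume $(*)$.
\begin{enumerate}
\item Up to shift, an exceptional object is either a Gieseker stable vector bundle or a sheaf $\ko_E(j)$ on an exceptional curve.
\item Exceptional objects with proportional invariants $(r,c_1,\chi)$ are isomorphic up to shift.
\item Every exceptional pair is pure.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{If a sheaf $A$ has $\Ext^1(A,A)=0$, then the equation $s$ of $C$ is a nonzerodivisor on $A$.}
Let $\Gamma\subset C$ be a closed point or an integral curve, and $A'\subset A$ the largest subsheaf supported on $\Gamma$.
Then $\Hom(A',A/A')=0$, and $\Ext^2(A/A',A')=0$ by Serre duality. By Mukai's lemma \cite{Mu}, these two vanishings imply
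$\dim\Ext^1(A',A')\leq\dim\Ext^1(A,A)=0$. If $A'\neq0$, we get $0<\chi(A',A')=-c_1(A')^2$. Then $\Gamma$ is an exceptional curve, contradicting $(*)$.
The same argument shows that $A$ has no subsheaf of finite length, so the support of $A$ meets $C$ if $A\neq0$.

\medskip
{\bf Step 2.} \emph{An exceptional object $W$ is a shift of a sheaf.}
Let $W^i$ be its cohomology sheaves, and $e^{p,q}$ the dimensions of the terms of the spectral sequence
$$E_2^{p,q}=\bigoplus_i\Ext^p(W^i,W^{i+q})\Longrightarrow\Hom(W,W[p+q]),\qquad 0\leq p\leq2.$$
We have $e^{1,0}=0$, $e^{0,1}\leq e^{2,0}$ and $e^{0,0}\leq\dim\End(W)+e^{2,-1}$. Step 1 applies to each $W^i$, so
Serre duality and multiplication by $s$ give $e^{2,-1}\leq e^{0,1}$. Hence
$$\sum_i\big(\dim\Hom(W^i,W^i)-\dim\Hom(W^i,W^i\otimes\omega_S)\big)=e^{0,0}-e^{2,0}\leq\dim\End(W).$$
All these spaces are modules over the division algebra $\End(W)$. If $W^i\neq0$, its term is positive, as the identity is not a multiple of $s$.
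So exactly one $W^i$ is nonzero.

\medskip
{\bf Step 3.} \emph{An exceptional sheaf $W$ is either some $\ko_E(j)$, or torsion-free and $\mu$-semistable.}
Since $\Ext^1(W,W\otimes\omega_S)=0$, the map $\End(W)\to\End(W|_C)$ is onto, and $\End(W|_C)$ is a division algebra. Consider a sequence
\begin{equation}\label{eq:sub}
0\to W_1\to W\to W_2\to0
\end{equation}
with $W_2$ torsion-free. It stays exact on $C$. A nonzero map $W_2\to W_1|_C$ would give a nonzero nilpotent endomorphism of $W|_C$, so
there is none. Also $\Ext^2(W_2,W_1|_C)=0$ by Serre duality. Therefore
$$0\geq\chi(W_2,W_1|_C)=\chi(W_2,W_1)-\chi(W_1,W_2)=\big(\operatorname{rk}(W_2)c_1(W_1)-\operatorname{rk}(W_1)c_1(W_2)\big)\cdot H.$$
If $W$ has positive rank, this shows that it is torsion-free and $\mu$-semistable.

If $W$ is torsion, then $W|_C$ has finite length, so
$W|_C\simeq k(x)$ for a closed point $x$. The stalk $W_x$ is cyclic and pure, hence equal to $\ko_{S,x}/(g)$ with $(g,s)=\mathfrak m_x$.
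Every component of the support meets $C$, hence passes through $x$. So $W$ has rank one on an integral curve $E$. As $-E^2=\chi(W,W)>0$, this curve is exceptional.

\medskip
{\bf Step 4.} \emph{A torsion-free exceptional sheaf $W$ is a stable bundle.}
By $\mu$-semistability $H^2(\mathcal End\,W)=H^2(\mathcal End\,W^{**})=0$. The local-to-global spectral sequence gives
$\mathcal Ext^1(W,\ko_S)\otimes W=\mathcal Ext^1(W,W)=0$, so $W$ is locally free.

There is no sequence \eqref{eq:sub} with $W_1,W_2$ nonzero and $\mu$-semistable of the same slope and $\Hom(W_1,W_2)=0$. Indeed, all groups $\Ext^2$
between these sheaves would vanish, so $\Ext^1(W_1,W_2)$ would be a quotient of $\Ext^1(W,W)=0$. Then $\chi(W_2,W_1)=\chi(W_1,W_2)=0$. Since
$\End(W)$ has no nilpotents, $\Hom(W_2,W_1)=0$. So $\Ext^1(W_2,W_1)=0$ and $W$ would be decomposable.

Applying this to the first step of the Harder--Narasimhan
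filtration shows that $W$ is Gieseker semistable. Let $V\subset W$ be stable with the same reduced Hilbert polynomial. Applying it to the largest subsheaf which is an
iterated extension of copies of $V$ shows that $W$ is such an extension. Then $\chi(V,V)>0$ and $\Ext^2(V,V)=0$. As $\End(V)$ is a division algebra, $\Ext^1(V,V)=0$, and
$W=V$. This proves (1).

\medskip
Assertion (2) is clear for torsion sheaves. For two bundles $V,U$ with proportional invariants we have $\chi(V,U)>0$ and $\Ext^2(V,U)=0$. So there is a nonzero map $V\to U$, which is an
isomorphism by stability.

For (3), let $(V,U)$ be an exceptional pair of sheaves. If both are bundles, then $\Ext^2(V,U)^*=\Hom(U,V\otimes\omega_S)\subset\Hom(U,V)=0$, and Lemma
\ref{lem:pure} applies. If exactly one is supported on a curve $E$, semiorthogonality forces the other to restrict to $E$ as a sum of copies of
one line bundle, and purity follows. If both are torsion, $\chi(U,V)=0$ says that their supports are disjoint.
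\end{proof}

Assume in the rest of this section that $H^1(S,\ko_S)=0$, that is, $\chi(\ko_S)=1$. Then
$\Db(S)=\sod{\ka_S,\ko_S}$, where $\ka_S$ consists of the objects without cohomology. We call $(r,c)=(\operatorname{rk}A,c_1(A))$ the \emph{class} of $A\in\ka_S$.
Let $T(A)$ be the left mutation of $A\otimes\omega_S^{-1}$ through $\ko_S$. By \eqref{eq:rotation}, $T$ is an autoequivalence of $\ka_S$.
Formula \eqref{eq:RR} gives
\begin{equation}\label{eq:T}
\chi\big((r,c),(r',c')\big)=-rr'-c\cdot(c'+r'H),\qquad T(r,c)=(r-c\cdot H-rd,\ c+rH).
\end{equation}

\begin{lemma}\label{lem:pair}
Assume $(*)$. Let $V,U\in\ka_S$ be exceptional bundles with $\chi(U,V)=0$ and $0\leq\mu(U)-\mu(V)<d$. Then $(V,U)$ is an exceptional pair.
\end{lemma}

\begin{proof}
Stability gives $\Ext^2(U,V)=\Hom(V,U\otimes\omega_S)^*=0$. It also gives $\Hom(U,V)=0$: when $\mu(U)=\mu(V)$, the two bundles have the same reduced Hilbert polynomial
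and are not isomorphic. Then $\Ext^1(U,V)=0$ because $\chi(U,V)=0$.
\end{proof}

Suppose that $\rho=1$. Then $(*)$ holds, since $h^0(H)\geq d+1$ and there is no exceptional curve. We say that a sheaf of class $(r,-xrH)$ with $r>0$ has
\emph{parameter} $x$. For sheaves in $\ka_S$ with parameters $x,x'$ we have
\begin{equation}\label{eq:param}
\chi(A,A')=rr'\big(dx(1-x')-1\big).
\end{equation}

\begin{prop}\label{prop:rankone}
Suppose that $\rho=1$ and that $\ka_S$ contains an exceptional bundle $V$ with parameter $x$. Then $d\geq5$, the category $\ka_S$ is split, and $\ka_S=\sod{V,U}$
for an exceptional bundle $U$ with parameter $\frac1{d(1-x)}$.
\end{prop}

\begin{proof}
The parameters of exceptional bundles in $\ka_S$ lie in the interval $J=\{t: dt(1-t)>1\}\subset(0,1)$, so $d>4$. If $t'<t$ are two of them, there is no
$\Hom$ and no $\Ext^2$ from the first bundle to the second. So $t'\leq\frac1{d(1-t)}$ by \eqref{eq:param}. Hence these parameters have no accumulation point in $J$.
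By \eqref{eq:T}, the object $T(V)$ is a shift of an exceptional bundle with parameter $\frac{1-x}{d(1-x)-1}<x$. We can thus choose an exceptional bundle $U\in\ka_S$ whose parameter is the largest one below $x$.

Let $0\to V\to M\to U\to0$ be an extension, and refine the Harder--Narasimhan filtration of $M$ to have stable factors. Their parameters lie between those of $U$ and $V$,
hence in $J$. So they have no $H^0$ and no $H^2$. Their Euler characteristics add up to $0$, so they all belong to $\ka_S$. They have $\chi(A,A)>0$ by \eqref{eq:param}, so they are exceptional,
and each of them is $V$ or $U$ by Proposition \ref{prop:exceptional}(2). As in the proof of Proposition \ref{prop:curve}, $U$ is then a subsheaf of $M$ and the extension splits. So
$(V,U)$ is an exceptional pair, necessarily pure, and \eqref{eq:param} gives the parameter of $U$.

Let $\kd=\sod{V,U,\ko_S}$ and let $W\in\kd$ be exceptional. The Serre functor of $\kd$ sends $W$ to an exceptional object $W'$ with
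$\chi(A,W')=\chi(A,W\otimes\omega_S)$ for all $A\in\kd$. The invariants $(r,c_1,\chi)$ of $V$, $U$ and $\ko_S$ span $\QQ^3$, on which the Euler form is nondegenerate. Hence $W'$ is a shift of $W\otimes\omega_S$
by Proposition \ref{prop:exceptional}(2). So $\kd$ contains $\omega_S^{j}$ for all $j\geq0$, and $\kd=\Db(S)$ since $H$ is ample.
\end{proof}

\section{Standard decompositions and the Griffiths--Kuznetsov component}\label{sec:def}

\begin{definition}\label{def:standard}
The \emph{standard decompositions} of $\Db(S)$ are the following, defined by induction on $\rho$.
\begin{enumerate}
\item If $K_S$ is nef, or if $S$ is del Pezzo with $\rho=1$ and $H^1(S,\ko_S)\neq0$, the decomposition with the single component $\Db(S)$.
\item If $S$ is del Pezzo with $\rho=1$ and $H^1(S,\ko_S)=0$, the decomposition $\sod{\ka_S,\ko_S}$.
\item If $\pi:S\to B$ is a conic bundle, the decomposition $\sod{\kk,\kb}$.
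\item If $\sigma:S\to S'$ contracts an exceptional curve $E$, the component $\sod{\ko_E(-1)}$ followed by the pull-back of a standard decomposition of $\Db(S')$.
\end{enumerate}
In (2) and (3), each of $\ka_S$, $\kk$ and $\kb$ is replaced by a generating exceptional pair if it is split.

The \emph{Griffiths--Kuznetsov component} $\GK_S$ is the formal sum of the components which are not equivalent to $\Db(L)$ for a finite field extension $L/k$.
\end{definition}

By Propositions \ref{prop:curve} and \ref{prop:rankone}, the categories in (2) and (3) are split as soon as they contain an exceptional object. This intrinsic condition
replaces the distinction by cases made over perfect fields in \cite{AB,BD,ESS}. Inseparable extensions $L/k$ have to be allowed, since blow-ups produce them.

We prove Theorem \ref{thm:main} by induction on $\rho$. By the induction hypothesis and Theorem \ref{thm:ringel}, a standard decomposition depends, up to mutations, only on the
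first extremal contraction. Two disjoint exceptional curves $E,E'$ give the same result, because we can contract both, and $\ko_E(-1)$ and $\ko_{E'}(-1)$ are completely orthogonal.
If $\rho=2$ and both extremal rays are $K_S$-negative, then $S$ is del Pezzo. By Proposition \ref{prop:connected}, it remains to show that every link is
\emph{compatible}, meaning that its two contractions give standard decompositions related by mutations. This is the content of Propositions
\ref{prop:I}, \ref{prop:IIcurve}, \ref{prop:II} and \ref{prop:IV}.

We first set up the comparison. Let $Z$ be a del Pezzo surface with $\rho=2$ and $\chi(\ko_Z)=1$ which satisfies $(*)$. An exceptional object $W\in\ka_Z$ gives a decomposition
$$\Db(Z)=\sod{W,\kc_W,\ko_Z},$$
in which we replace $\kc_W$ by an exceptional pair if it is split. We write $W\approx W'$ if the decompositions given by $W$ and $W'$ are related by mutations.

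\begin{lemma}\label{lem:moves}
Let $W,W'\in\ka_Z$ be exceptional.
\begin{enumerate}
\item We have $W\approx TW$ and $\kc_W\simeq\kc_{TW}$.
\item If $\kc_W$ is split and $W,W'$ form an exceptional pair in some order, then $\kc_{W'}$ is split and $W\approx W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have
$$\sod{W,\kc_W,\ko_Z}\sim\sod{\kc_W,\ko_Z,W\otimes\omega_Z^{-1}}\sim\sod{\kc_W,TW,\ko_Z}\sim\sod{TW,\kc_{TW},\ko_Z}.$$
In (2), the object $W'$ lies in $\kc_W$ or in its left mutation through $W$. By Theorem \ref{thm:ringel}, the decomposition given by $W$ mutates to a full exceptional sequence which
contains $W'$ and ends with $\ko_Z$. We can further mutate it to the form $(W',W_2,W_3,\ko_Z)$. The pair $(W_2,W_3)$ generates $\kc_{W'}$, and it is pure by Proposition \ref{prop:exceptional}(3).
\end{proof}

To a contraction $\sigma:Z\to X$ of a curve $E$ we attach $P=\ko_E(-1)$. Here $X$ is del Pezzo of degree $d+e$, and $\kc_P=\sigma^*\ka_X$.
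To a conic bundle structure on $Z$ we attach the bundle $Q=V_{-1}\in\kb$. Then $\kc_Q\simeq\kk$, which is split if and only if $d>4$.
In both cases the decomposition given by the attached object is, up to mutations, the standard one. By \eqref{eq:T}, we have the following classes, up to a scalar:
\begin{equation}\label{eq:classes}
\begin{array}{lll}
P:(0,E),\quad & TP:(-e,E), & T^2P:(e(d-2),E-eH),\\[2pt]
Q:(1,-f),\quad & TQ:(3-d,H-f),\quad & T^2Q:(d^2-5d+5,(4-d)H-f).
\end{array}
\end{equation}
From now on we ignore shifts of exceptional objects, and primes refer to the second contraction of a link.

\section{Links of type I/III}

Let $Z$ be del Pezzo with a conic bundle $\pi:Z\to B$ and an exceptional curve $E$. Let $\delta=E\cdot f$ be the degree of $E\to B$.

\begin{lemma}\label{lem:I}
We have $\chi(\ko_Z)=1$, condition $(*)$ holds, and $(\delta,e,d)$ is one of
$$(2,1,3),\quad(4,4,5),\quad(2,2,6),\quad(1,1,8),\quad(2,4,12).$$
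If $\delta=1$, then $Z$ is the Hirzebruch surface $\FF_1$.
\end{lemma}

\begin{proof}
From $H\cdot f=2$ and $H\cdot E=e$ we get
$$H=\frac2\delta E+\frac{e(\delta+2)}{\delta^2}f,\qquad d=\frac{4e(\delta+1)}{\delta^2}.$$
Suppose that $\chi(\ko_Z)\leq0$. A point of degree $e$ on $E$ pushes forward to a divisor of degree $e$ on $B$. By Proposition \ref{prop:curve}(2) and Corollary
\ref{cor:divisibility}, the number $4e/d=\delta^2/(\delta+1)$ is then an integer, which is absurd.

So $\chi(\ko_Z)=1$ and $\pi^*K_B=-2f$. Hence $e$ divides $2\delta$. Since $d$ is an integer, $\delta^2$ divides $4e$, so $\delta$ divides $8$. If $\delta=1$, then $E\simeq B$, so $e=1$.
The fibers are then integral conics with a smooth rational point, and $Z=\FF_1$. The remaining solutions are the other four listed, together with $(4,8,10)$ and $(8,16,9)$. These two are excluded by Corollary
\ref{cor:divisibility}.

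The only exceptional curve is $E$, so $(*)$ means $h^0(H-E)<h^0(H)$. We know that $h^0(H)\geq d+1$. The inequality is clear on $\FF_1$. If $\delta=4$, then $(H-E)\cdot f<0$ and $h^0(H-E)=0$. If
$\delta=2$, a member of $|H-E|$ is the pull-back of a divisor of degree $e$ on the conic $B$. So $h^0(H-E)\leq e+1$, while $d=3e$.
\end{proof}

\begin{prop}\label{prop:I}
Links of type I/III are compatible.
\end{prop}

\begin{proof}
We show that $P\approx Q$, using \eqref{eq:classes} and Lemma \ref{lem:moves}. Note that $TP$ is a bundle with $\mu(TP)=-1$.

\medskip
{\bf Degree 3.} Here $H=E+f$, so $TQ\simeq P$ by Proposition \ref{prop:exceptional}(2).

\medskip
{\bf Degrees 5, 6 and 8.} The number $\chi(TP,TQ)=\chi(P,Q)$ is a multiple of $E\cdot(H-f)=e-\delta=0$, and
$\mu(TP)-\mu(TQ)=\frac1{d-3}$. By Lemma \ref{lem:pair}, $(TQ,TP)$ is an exceptional pair. Since $\kc_Q$ is split, $Q\approx TQ\approx TP\approx P$.

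\medskip
{\bf Degree 12.} Here $\eps(\kk)=2\neq\chi(\ko_Z)$. By Proposition \ref{prop:curve}(3), there is an exceptional bundle $V_0\in\kk$ whose class is proportional to $(1,f-\frac12H)$.
We have $\mu(V_0)=-4$, and $\chi(TP,V_0)$ is a multiple of $e-E\cdot(f+\frac12H)=0$. So $(V_0,TP)$ is an exceptional pair, and so is $(V_0,Q)$. Since $\kc_Q$ is split,
$Q\approx V_0\approx TP\approx P$.
\end{proof}

\section{Links of type II}

\begin{prop}\label{prop:IIcurve}
Links of type II over a curve are compatible.
\end{prop}

\begin{proof}
Let $\sigma,\sigma'$ contract $E,E'$, and put $\kb=p^*\Db(B)$. We have $\ko_E(-1)\otimes\omega_Z^{-1}=\ko_E$ and $p_*\ko_E=k(b)$. So the left mutation of $\ko_E$ through
$\kb$ is the cone of $\ko_{E+E'}\to\ko_E$, which is $\ko_{E'}(-1)[1]$. Therefore
$$\sod{\ko_E(-1),\sigma^*\kk,\kb}\sim\sod{\sigma^*\kk,\kb,\ko_E}\sim\sod{\sigma^*\kk,\ko_{E'}(-1),\kb}\sim\sod{\ko_{E'}(-1),\sigma'^*\kk',\kb}.\qedhere$$
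\end{proof}

Now let $Z$ be del Pezzo with $\rho=2$, and let $\sigma:Z\to X$ and $\sigma':Z\to X'$ contract $E$ and $E'$. Put $m=E\cdot E'$. This is the only place where we use
the geometry over $\overline k$. By Bernasconi and Tanaka \cite[Theorem 3.3]{BT}, a del Pezzo surface $S$ satisfies one of the following.
\begin{itemize}
\item $S_{\overline k}$ is a del Pezzo surface with canonical singularities.
\item $S_{\overline k}$ is not normal, and the normalization of its reduction is a Hirzebruch surface or a weighted projective plane $\PP(1,1,a)$.
\end{itemize}
In the first case $H^1(\ko)=0$, the system $|-K|$ has no fixed curve, and the degree is at most $9$. Moreover, $S_{\overline k}$ is $\PP^2$ in degree $9$, and it is
$\FF_1$ or a normal quadric in degree $8$ (see \cite{HW} and \cite[\S2]{BT}).

\begin{lemma}\label{lem:II}
The surfaces $Z$, $X$ and $X'$ are geometrically canonical, $\chi(\ko_Z)=1$, and $(*)$ holds for $Z$. If $d\geq3$ and $e\geq e'$, then one of the following holds:
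\begin{itemize}
\item[(a)] $m=ee'$, and $(d,e,e')$ is $(3,3,3)$, $(4,2,2)$, $(3,5,2)$, $(4,5,1)$, $(5,3,1)$ or $(7,2,1)$;
\item[(b)] $(d,e,e')$ is $(3,6,6)$, $(4,4,4)$ or $(6,3,3)$.
\end{itemize}
\end{lemma}

\begin{proof}
The preimages of $E$ and $E'$ give two distinct curves of negative square on the normalization of $(Z_{\overline k})_{\mathrm{red}}$. So $Z$ is in the first case above.
The schemes $X_{\overline k}$ and $X'_{\overline k}$ are then Cohen--Macaulay and regular in codimension one, hence normal, hence canonical. The sections of $-K_Z$ vanishing on $E$, and those vanishing on $E'$,
form two proper subspaces. This gives $(*)$.

The classes $dE-eH$ and $dE'-e'H$ are orthogonal to $H$, so they are proportional. Their Gram determinant vanishes, which gives
$(dm-ee')^2=e(d+e)e'(d+e')$. As $m\geq0$, we get
$$dm=ee'+\sqrt{e(d+e)\,e'(d+e')},\qquad d+e\leq9 .$$
If $e=e'$, then $m=e+2e^2/d$. Since $e$ divides $m$, we find that $d$ divides $2e$, which leaves the five listed triples with $e=e'$. For $d=3,\ldots,7$, the values of $e(d+e)$ are
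$$4,10,18,28,40,54;\qquad5,12,21,32,45;\qquad6,14,24,36;\qquad7,16,27;\qquad8,18.$$
The products of two distinct values in one group which are squares are $10\cdot40$, $5\cdot45$, $6\cdot24$ and $8\cdot18$. They give the four triples with $e>e'$.
\end{proof}

\begin{prop}\label{prop:II}
Links of type II between del Pezzo surfaces are compatible.
\end{prop}

\begin{proof}
We show that $P\approx P'$. By Proposition \ref{prop:exceptional}(1), these are the only exceptional objects of rank zero in $\ka_Z$.

\medskip
{\bf Degrees 1 and 2.} If $d=2$, then $T^2P$ has class $(0,E-eH)$. If $d=1$, then $T^3P$ has class $(0,E-2eH)$. In both cases this object is not $P$, so it is $P'$.

\medskip
{\bf Case (a).} By \eqref{eq:T}, $T^{-1}P'$ has class $(e',E'-e'H)$. So it is a bundle with $\mu=1-d$, and $\chi(TP,T^{-1}P')=ee'-m=0$. By Lemma \ref{lem:pair}, $(T^{-1}P',TP)$ is an
exceptional pair. Hence $\kc_{TP}\simeq\ka_X$ contains an exceptional object, and it is split by Proposition \ref{prop:rankone}. Lemma \ref{lem:moves} gives
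$P\approx TP\approx T^{-1}P'\approx P'$.

\medskip
{\bf Case (b).} The surfaces $X$ and $X'$ have degree $n=d+e\in\{8,9\}$. As $\rho(X)=1$, the surface $X_{\overline k}$ is not $\FF_1$. So its anticanonical class is $ih$, with $i=3$ if $n=9$ and $i=2$ if $n=8$, and
$\ko(-h)$ is a Galois invariant line bundle without cohomology. Define it over a finite extension of $k$, and let $M$ be its push-forward to $X$. Then $M_{\overline k}$ is an iterated extension of copies
of $\ko(-h)$, hence a direct sum of them. So $\End(M)$ is simple, and an indecomposable summand of $M$ is an exceptional bundle in $\ka_X$ with parameter $1/i$.
By Proposition \ref{prop:rankone}, $\ka_X$ is split and contains exceptional bundles with parameters $\frac13,\frac16$ if $n=9$, and $\frac12,\frac14$ if $n=8$. The same holds for $X'$.

The anticanonical classes of $X$ and $X'$ pull back to $H+E$ and $H+E'$. Since $e=e'$, we have $E+E'=\frac{2e}dH$, that is,
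$$H=x(H+E)+x(H+E'),\qquad x=\frac d{2n}.$$
By \eqref{eq:T}, $T$ sends $(1,-x(H+E))$ to $(1-\frac d2,x(H+E'))$. This is proportional to $(1,-x'(H+E'))$ with $x'=\frac{2x}{d-2}$. For $d=3,4,6$ the pair $(x,x')$ is
$(\frac16,\frac13)$, $(\frac14,\frac14)$, $(\frac13,\frac16)$. So there are exceptional bundles $V\in\ka_X$ and $V'\in\ka_{X'}$ with parameters $x$ and $x'$, and
$T\sigma^*V\simeq\sigma'^*V'$ by Proposition \ref{prop:exceptional}(2). Lemma \ref{lem:moves} gives $P\approx\sigma^*V\approx\sigma'^*V'\approx P'$.
\end{proof}

\section{Links of type IV}

Let $Z$ be del Pezzo with two conic bundle structures, over $B$ and $B'$, and put $\chi=\chi(\ko_Z)$. From $H\cdot f=H\cdot f'=2$ we get
$$H=\frac d4(f+f'),\qquad f\cdot f'=\frac8d .$$
There is no exceptional curve, and $h^0(H)\geq\chi+d>0$ by Corollary \ref{cor:divisibility}. So $(*)$ holds. The first case below is a numerical form of the mutations performed in \cite{BD}.

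\begin{prop}\label{prop:IV}
Links of type IV are compatible.
\end{prop}

\begin{proof}
Suppose first that $\chi=1$. Then $2f$ and $2f'$ are classes of divisors, so $d$ divides $32$. By Corollary \ref{cor:divisibility}, $d\in\{1,2,4,8\}$. We show that $Q\approx Q'$.

\medskip
{\bf Degrees 4, 2 and 1.} By \eqref{eq:classes} and \eqref{eq:T}, the object $TQ$, $T^2Q$ or $T^3Q$ respectively has class proportional to $(-1,\frac4dH-f)=(-1,f')$. So it is $Q'$.

\medskip
{\bf Degree 8.} We have $\mu(Q)=\mu(Q')$, and $\chi(Q,Q')$ is a multiple of $f\cdot(H-f')-1=0$. By Lemma \ref{lem:pair}, $(Q',Q)$ is an exceptional pair. Since $\kc_Q$ is split, $Q\approx Q'$.

\medskip
{\bf The irregular case.} Suppose that $\chi\leq0$. Then $\kb$ and $\kb'$ are not split. By Corollary \ref{cor:divisibility}, $\eps=\eps(\kk)=\eps(\kk')$ is equal to $jd/4$ with $j\in\{1,2\}$, and $\chi=(1-j)d/4$.
Put $F=\frac d4f$ and $F'=\frac d4f'$, so that $H=F+F'$. Proposition \ref{prop:curve} gives exceptional bundles $V_i\in\kk$ and $V'_i\in\kk'$ for which $c_1/r$ is
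$$-\tfrac12H+(1-j+ij)F\qquad\text{and}\qquad-\tfrac12H+(1-j+ij)F'.$$
These bundles and their twists by $\omega_Z$ all satisfy $\chi(V,V)=\eps r^2$. By \eqref{eq:RR} and Proposition \ref{prop:exceptional}(2), two of them with the same $c_1/r$ are isomorphic.
For $V_1\otimes\omega_Z$ this ratio is $-\frac12H-F'$. Let $\kb_1$ be the left mutation of $\kb$ through $V_1$. By \eqref{eq:rotation},
$$\sod{V_0,V_1,\kb}\sim\sod{V_0,\kb_1,V_1}\sim\sod{V_1\otimes\omega_Z,V_0,\kb_1}.$$
If $j=1$, then $V_1\otimes\omega_Z\simeq V'_{-1}$ and $V_0\simeq V'_0$. So the last decomposition is $\sod{V'_{-1},V'_0,\kb'}$, which is standard for the second conic bundle.
If $j=2$, it is $\sod{V'_0,V_0,\kb_1}$, and by symmetry $\sod{V'_0,V'_1,\kb'}\sim\sod{V_0,V'_0,\kb'_1}$. Then $V_0$ and $V'_0$ are completely orthogonal, and exchanging them is a mutation.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The irregular case does occur.

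\begin{example}\label{ex:irregular}
Let $L=\FF_2(a_1,\ldots,a_4)$, $k=L^2$ and $\partial_i=\partial/\partial a_i$. On $Y=\PP^1_L\times_L\PP^1_L$, with affine coordinates $u,v$, consider the derivation
$$\theta=\partial_1+u\partial_2+v\partial_3+uv\partial_4.$$
On each standard chart, one of $\theta$, $\theta/u$, $\theta/v$, $\theta/uv$ is regular, has square zero, and sends some $a_i$ to $1$. Hence the quotient $g:Y\to Z$ by $\theta$ is a flat double cover, with local basis
$1,a_i$, and $Z$ is regular with $H^0(\ko_Z)=k$. The line bundle $g_*\ko_Y/\ko_Z$ pulls back to $\ko(1,1)$, so $g^*\omega_Z=\ko(-1,-1)$. Thus $Z$ is del Pezzo of degree $16$ with $\rho=2$, and the rulings of $Y$
induce a link of type IV. As $16\notin\{1,2,4,8\}$, we have $\chi\leq0$, and Theorem \ref{thm:main} gives $\Db(B)\simeq\Db(B')$.

The field $k(B)$ is the common kernel in $L(u)$ of $\partial_1+u\partial_2$ and $\partial_3+u\partial_4$. The field $k(B')$ is the common kernel in $L(v)$ of $\partial_1+v\partial_3$ and $\partial_2+v\partial_4$.
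A $k$-isomorphism $k(B')\to k(B)$ would extend to an $L$-isomorphism $\varphi:L(v)\to L(u)$. Restricting derivations to $L$, we would find that $\partial_1+\varphi(v)\partial_3$ is a linear combination of
$\partial_1+u\partial_2$ and $\partial_3+u\partial_4$, which is impossible. So $B$ and $B'$ are not isomorphic over $k$.
\end{example}

\section{Field extensions, group actions and rationality}

\begin{prop}\label{prop:basechange}
Let $l/k$ be a separable algebraic extension. The base change of a standard decomposition of $\Db(S)$ has a refinement which is related by mutations to a standard decomposition of $\Db(S_l)$.
\end{prop}

\begin{proof}
An exceptional curve becomes a disjoint union of exceptional curves, so we only have to consider cases (2) and (3) of Definition \ref{def:standard}. Let $\kc$ be one of $\ka_S$, $\kk$, $\kb$. Run the minimal model program on $S_l$, over $B_l$ in case (3).
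We obtain a standard decomposition in which $\kc_l$ is generated by consecutive components, of which at most one is not generated by an exceptional object. This suffices if $\kc$ is not split.

If $\kc$ is split, then $\kc_l$ is the derived
category of a hereditary algebra. By Theorem \ref{thm:ringel}, a remaining component would contain an exceptional object, so it would have been split. Hence these components form a full exceptional sequence of $\kc_l$.
The base change of a pair generating $\kc$ refines to another one, and we apply Theorem \ref{thm:ringel} again.
\end{proof}

In positive characteristic, the next argument uses an imperfect field even when $k$ is algebraically closed.

\begin{prop}\label{prop:groups}
Let $G$ be a finite group. To each surface $S$ with an action of $G$ over $k$ one can attach a $G$-invariant decomposition of $\Db(S)$, well defined up to mutations, with the following properties. Blowing up a $G$-orbit adds
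one component, generated by the sheaves $\ko_E(-1)$. For an equivariant fibration in conics $p:S\to B$, the decomposition can be chosen to refine $\sod{\ker p_*,p^*\Db(B)}$.
\end{prop}

\begin{proof}
Let $G$ permute the variables of $l=k(t_g:g\in G)$. The quotient of $S_l$ by the diagonal action is a surface over $l^G$, whose base change to $l$ is $S_l$. Its standard decompositions give $G$-invariant
decompositions of $\Db(S_l)$. By Theorem \ref{thm:main}, these are related by mutations and have the two properties. Base change commutes with mutations, and an admissible subcategory is determined by its base change.
So it remains to see that every decomposition $\sod{\kc,\kc'}$ of $\Db(S_l)$ comes from $S$. This is the rigidity argument of \cite{KaO}.

Take a generator $M$ of $\Db(S)$ and its decomposition triangle $A'\to M_l\to A$. Spread it out over an open subset of affine space on which
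$\Hom^\bullet(A',A)$ vanishes fiberwise. At a rational point $u$, the objects $A_u$ and $A'_u$ generate a decomposition of $\Db(S)$. By semicontinuity,
$\Hom^\bullet((A'_u)_l,A)=0=\Hom^\bullet(A',(A_u)_l)$, so its base change is $\sod{\kc,\kc'}$. If $k$ is finite, we choose $u$ over a finite extension. The resulting decomposition is Galois invariant by uniqueness, so it descends.
\end{proof}

The following lemma is a case of a result of \cite{BFSZ}. We include a proof based on the lists above.

\begin{lemma}\label{lem:rational}
A del Pezzo surface $X$ with $\rho=1$, $H^1(\ko_X)=0$, degree $n\geq5$ and a rational point is rational.
\end{lemma}

\begin{proof}
Let $Z\to X$ be the blow-up of the point, with exceptional curve $E$, and let $H_X$ be the pull-back of $-K_X$. We claim that $Z$ is del Pezzo. Otherwise, by Nakai's criterion, there is an integral curve
$\Gamma=aH_X-mE$ with $0<an\leq m$. Since $h^0(H_X-2E)\geq n-2>0$ and $(H_X-2E)\cdot\Gamma<0$, we have $a\leq1$. As $h^0(\ko_\Gamma)$ divides $\Gamma\cdot E=m$, adjunction gives
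$$a(1-a)n+m(m-1)=2\chi(\ko_\Gamma)\leq2m.$$
If $a=1$, this contradicts $m\geq n\geq5$. If $a<1$, then $m\leq2$ and $a(1-a)n$ is a positive even integer smaller than $an\leq m$, which is absurd.

So $Z$ defines a link with $e=1$ and $d\geq4$. By Lemmas \ref{lem:I} and \ref{lem:II}, either $Z=\FF_1$, or $X$ is birational to a surface $X'$ satisfying the same hypotheses, of degree $n'$ with $n<n'\leq9$. We conclude by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GK}]
By Theorem \ref{thm:main}, $\GK_S$ is well defined. A blow-up adds one component $\Db(L)$, so $\GK_S$ is a birational invariant. It vanishes for $\PP^2$.

Conversely, let $S$ be geometrically integral with $\GK_S=0$. We may assume that $S$ is in case (2) or (3) of Definition \ref{def:standard}. The categories there are split, and the members of any generating pair have
fields as endomorphism algebras.

\medskip
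{\bf Del Pezzo surfaces.} By Proposition \ref{prop:rankone}, $d\geq5$ and $\ka_S=\sod{V,U}$ for bundles $V,U$. By Lemma \ref{lem:rational} it is enough to find a rational point. If $k$ is finite, $S$ is smooth and has one
\cite[Theorem IV.6.8]{Ko}. So let $k$ be infinite, with separable closure $l$. Since $\End(V)$ is a field, $V_l$ is a sum of pairwise orthogonal exceptional bundles, each occurring once, which the Galois group permutes transitively. The same holds for $U_l$.

Choose $x\in S(l)$. Its ideal sheaf $I_x$ lies in $\sod{V_l,U_l}$, and $\Hom^\bullet(I_x,V_l)=\Hom^\bullet(\ko_x,V_l)[1]$ is concentrated in degree one. So the decomposition triangle of $I_x$ is an exact sequence
$0\to N\to M\to I_x\to0$, where $N$ and $M$ are sums of summands of $V_l$ and of $U_l$. The numerical classes of these summands are independent, and that of $I_x$ is Galois invariant. Hence $N=V_l^a$ and $M=U_l^b$.

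The maps which have maximal rank outside a finite set thus form a nonempty open subset of the affine space $\Hom(V^a,U^b)$, and we can choose one over $k$. Its cokernel is torsion-free of rank one, with $c_1=0$ and $\chi=0$.
So it has colength one in its double dual, and $S$ has a rational point.

\medskip
{\bf Conic bundles.} If a bundle of rank $r$ has a field $L$ as endomorphism algebra, its generic fiber is a vector space over the field $k(S)\otimes_kL$, so $[L:k]\leq r$. When $\eps=1$, the bundles $V_i$ of Proposition \ref{prop:curve}
have $[L:k]=r^2$, hence $r=1$. Applied to $\kb$, this gives a line bundle of degree $-1$ on the conic $B$, so $B=\PP^1$. By Proposition \ref{prop:curve}(2), $1$ is a multiple of $\eps(\kk)=\frac{d-4}4>0$, so $d\in\{5,6,8\}$.

If the generic fiber has a rational point, then $S$ is rational. This is the case if $d=8$, since $\kk$ then contains a line bundle, which has degree $-1$ on the generic fiber. So assume that $d\in\{5,6\}$ and that there is no such point.

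If $H-2f$ is effective, the horizontal part of a member is an integral curve $\Gamma=H-jf$ with $j\geq2$, of degree two over $\PP^1$. By adjunction, $j=\chi(\ko_\Gamma)\leq h^0(\ko_\Gamma)\leq2$. Then $\Gamma^2=d-8<0$ and $H\cdot\Gamma=d-4>0$.
Contracting $\Gamma$ brings us to the del Pezzo case.

Otherwise $0\geq\chi(H-2f)=d-5$, so $d=5$. The bundle $\pi_*\ko(H-f)$ has rank $3$ and Euler characteristic $3$, and its twist by $\ko(-1)$ has no sections, so it is trivial. Hence $H-f$ defines a morphism to $\PP^2$, which
is birational because $(H-f)^2=1$.
\end{proof}

\begin{example}\label{ex:nonreduced}
Let $k=\FF_2(s,t)$, $L=k(\sqrt s,\sqrt t)$, and let $B$ be the regular conic $x_0^2+sx_1^2+tx_2^2=0$. The reduction of $B_L$ is a line, which gives a double cover $g:\PP^1_L\to B$. The bundle $g_*\ko(-1)$ has no cohomology, and it is stable since
$B$ has no divisor of odd degree. So it is the bundle $V_{-1}$. Its endomorphism algebra has dimension $4$ and contains $L$, so $\Db(B)=\sod{\Db(L),\Db(k)}$. For $S=B\times\PP^1$, both $\kk$ and $\kb$ are equivalent to $\Db(B)$.
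Hence $\GK_S=0$. But $S$ is not geometrically reduced, so it is not rational.
\end{example}

\end{document}
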